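\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Rmk}[Thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\D{\mathcal{D}}
\def\O{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\bd{\mathbf{d}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Short proofs for pseudo-Anosov autoequivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{triangulated categories, spherical twists, mass growth, pseudo-Anosov autoequivalences}

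\begin{document}

\begin{abstract}
Fan, Filip, Haiden, Katzarkov, and Liu constructed weak pseudo-Anosov autoequivalences on the Calabi--Yau categories of the $A_2$-quiver and on quintic threefolds.
We give short proofs of both results.
In each case we write down a mass function which the autoequivalence multiplies by at most $\lambda$, and a signed version of it which the autoequivalence multiplies by exactly $\lambda$.
We then show that the word ``weak'' can be dropped in both results.
For the quiver this reproves a case of a theorem of Bae and Lee; for the quintic it appears to be new.
\end{abstract}

\maketitle

\section{Introduction}

Under the iterates of a pseudo-Anosov map of a closed surface, the lengths of all essential simple closed curves grow at one exponential rate $\lambda>1$ \cite{Th}.
One can see this without following the iterates.
The intersection number with an invariant measured foliation is a length function, and a single application of the map multiplies it by $\lambda$.

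In the analogy between surfaces and triangulated categories \cite{DHKK}, curves correspond to objects, and lengths correspond to masses with respect to a stability condition.
This led Fan, Filip, Haiden, Katzarkov, and Liu \cite{FFHKL} to the following notion.

\begin{Def}[see Definition \ref{Def:pA}]
An autoequivalence is \emph{pseudo-Anosov} if, under its iterates, the masses of all nonzero objects grow at one exponential rate $\lambda>1$.
It is \emph{weak pseudo-Anosov} if this holds for the objects of nonzero class.
\end{Def}

We take the main theorem of their paper to be \cite[Theorem 1.4]{FFHKL}, which gives examples in a category where the earlier definition of \cite{DHKK} gives none.

\begin{Thm}[see Theorem \ref{Thm:quiver} and Proposition \ref{Prop:noDHKK}] \label{Thm:introA}
Let $N\geq3$ be odd, and let $T_1,T_2$ be the twists by the simple modules in the $N$-Calabi--Yau category $\D(\Gamma_NA_2)$.
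\begin{itemize}
\item Every word in $T_1$ and $T_2^{-1}$ that contains both letters is weak pseudo-Anosov.
\item No autoequivalence of $\D(\Gamma_NA_2)$ is DHKK pseudo-Anosov.
\end{itemize}
\end{Thm}

Our method also proves its companion, \cite[Theorem 1.5]{FFHKL}.

\begin{Thm}[see Theorem \ref{Thm:quintic}] \label{Thm:introB}
On a smooth quintic threefold, $T_\O\circ(-\otimes\O(-1))$ is weak pseudo-Anosov.
\end{Thm}

The original proofs compute the growth of a split generator, bound every other object by it, and deform the stability condition to get a matching lower bound.
We look instead for a counterpart of the invariant foliation.
For each of these autoequivalences $\Phi$ we give an explicit weighted count $\mu$ of cohomology, such that $\mu$ and the corresponding Euler characteristic $\ell$ satisfy
\[
\mu(\Phi E)\leq\lambda\,\mu(E),\qquad \ell(\Phi E)=\lambda\,\ell(E)
\]
for all objects $E$.
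Then
\[
\lambda^n|\ell(E)|\leq\mu(\Phi^nE)\leq\lambda^n\mu(E).
\]
The weights are irrational enough that $\ell$ vanishes on no nonzero class.
Table~\ref{Table} lists the ingredients that this removes.

\begin{table}[ht]
\small
\begin{tabular}{p{0.53\textwidth}|p{0.39\textwidth}}
Used in \cite{FFHKL} & Used here \\ \hline\hline
exchange lemma and Harder--Narasimhan filtrations of iterates ($A_2$) & long exact cohomology sequence \\ \hline
Ikeda's reduction to a generator ($A_2$) & not needed \\ \hline
Bridgeland's deformation theorem (both) & not needed \\ \hline
value of the categorical entropy, and its comparison with mass growth (quintic) & one exact triangle, and generation of the diagonal \\ \hline
eigenvectors in radicals and a brute-force check of their span (quintic) & irreducibility of $x^4+x^3+x^2+x+1$ modulo $2$
\end{tabular}
\vspace{5pt}
\caption{Ingredients of the proofs of the weak pseudo-Anosov property.}
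\label{Table}
\end{table}

The same inequality reduces the hyperbolicity theorem \cite[Theorem 3.8]{FFHKL} to a few lines (Theorem \ref{Thm:hyp}).
In Section \ref{sec:zero}, which the proofs above do not use, we measure its failure to be an equality and obtain a stronger result.

\begin{Thm}[see Theorems \ref{Thm:quiverstrong} and \ref{Thm:quinticstrong}]
The words in Theorem \ref{Thm:introA} are pseudo-Anosov for every $N\geq3$.
So is the autoequivalence in Theorem \ref{Thm:introB}.
\end{Thm}

The first assertion is due to Bae and Lee \cite{BL}, who prove it for all trees by a much longer analysis of twisted complexes.
We have not found the second in the literature.
Related mass growths are computed in \cite{Kano,Heng}.

Several of our ideas come from earlier work.
The matrices attached to $T_1$ and $T_2^{-1}$, and the lower bound through the Grothendieck group and irrationality, are from \cite{FFHKL}.
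That paper also weights the simple modules by a Perron--Frobenius eigenvector in its proof of hyperbolicity, as one does for train tracks \cite{Penner}.
Stability conditions that give a whole heart one phase were used by Ikeda \cite{Ikeda}.
For the quintic, the equation defining $\lambda$ was found by Fan \cite{Fan}, from a recursion for line bundles of the type \eqref{eq:renewal}.

\section{Masses and pseudo-Anosov autoequivalences}

\subsection{Masses of objects}

Let $\D$ be a triangulated category, with a homomorphism $\cl\colon K_0(\D)\to\Lambda$ to a lattice of finite rank.
Let $\sigma=(Z,P)$ be a stability condition \cite{Bri}.
The \emph{mass} of an object $E$ with Harder--Narasimhan factors $A_j$ is $m_\sigma(E)=\sum_j|Z(A_j)|$.
It is invariant under shifts and additive on direct sums, and $|Z(E)|\leq m_\sigma(E)$.

As in \cite{FFHKL}, stability conditions satisfy the support property: $\|\cl(A)\|\leq C|Z(A)|$ for all semistable $A$.
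Hence
\begin{equation} \label{eq:support}
\|\cl(E)\|\leq C\,m_\sigma(E)\quad\text{for all }E.
\end{equation}
It also follows that the masses of nonzero objects are bounded away from zero, so that every semistable object is an iterated extension of stable ones of the same phase.

By \cite[Proposition 8.1]{Bri}, the topology of $\Stab(\D)$ is induced by the generalized metric
\[
d(\sigma,\tau)=\sup_{E\neq0}\Big\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|,\ \Big|\log\frac{m_\sigma(E)}{m_\tau(E)}\Big|\Big\},
\]
where $\phi^\pm$ are the extreme phases.
This is finite on each connected component.
So the masses of two stability conditions in one component have bounded ratio.

\subsection{Pseudo-Anosov autoequivalences}

Fix a connected component $\Stab^\dagger(\D)$ and an autoequivalence $\Phi$.
The \emph{mass growth}
\[
h_\Phi(E)\coloneqq\limsup_{n\to\infty}\frac1n\log m_\sigma(\Phi^nE)
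\]
is the same for all $\sigma\in\Stab^\dagger(\D)$.

\begin{Def}[\cite{FFHKL,DHKK}] \label{Def:pA}
Let $\lambda>1$. With \emph{stretch factor} $\lambda$, the autoequivalence $\Phi$ is
\begin{itemize}
\item \emph{pseudo-Anosov} if $h_\Phi(E)=\log\lambda$ whenever $E\neq0$;
\item \emph{weak pseudo-Anosov} if $h_\Phi(E)=\log\lambda$ whenever $\cl(E)\neq0$;
\item \emph{DHKK pseudo-Anosov} if $\Phi\cdot\sigma=\sigma\cdot g$ for some $\sigma\in\Stab^\dagger(\D)$ and some $g\in\widetilde{\mathrm{GL}^+(2,\R)}$ lying over a matrix $\bar g=\pm\mathrm{diag}(\lambda,\lambda^{-1})^{\pm1}$.
\end{itemize}
\end{Def}

In the last case $Z\circ\Phi=\bar g\circ Z$, and $\Phi$ preserves stable objects and Harder--Narasimhan filtrations.
The remaining theorem in the introduction of \cite{FFHKL} already has a short proof there.
We recall that argument for completeness.

\begin{Prop}[{\cite[Theorem 1.3]{FFHKL}}]
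A DHKK pseudo-Anosov autoequivalence is pseudo-Anosov, with the same stretch factor.
\end{Prop}

\begin{proof}
Let $E\neq0$ have factors $A_j$, and let $p_j,q_j$ be the expanded and contracted coordinates of $Z(A_j)$.
Then $m_\sigma(\Phi^nE)=\sum_j(\lambda^{2n}p_j^2+\lambda^{-2n}q_j^2)^{1/2}$.
This cannot tend to zero, so some $p_j$ is nonzero.
\end{proof}

\subsection{Spherical twists}

Suppose $\D$ is $N$-Calabi--Yau, so that $\Hom(E,F)\cong\Hom(F,E[N])^*$.
An object $S$ is \emph{spherical} if $\Hom^\bullet(S,S)=\C\oplus\C[-N]$.
In the categories below it defines an autoequivalence $T_S$, with exact triangles \cite{ST}
\[
\Hom^\bullet(S,E)\otimes S\to E\to T_SE,\qquad T_S^{-1}E\to E\to\Hom^\bullet(E,S)^*\otimes S.
\]
These give $T_S^{\pm1}S=S[\pm(1-N)]$.
If $A,B$ are spherical and $\Hom^\bullet(A,B)=\C[-1]$, they also show that $T_AB$ and $T_B^{-1}A$ both equal the nonsplit extension of $A$ by $B$.

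\section{Examples}

\subsection{The $A_2$-quiver} \label{sec:quiver}

Let $N\geq3$, and let $\D=\D(\Gamma_NA_2)$ be the derived category of dg modules with finite dimensional total cohomology over the Ginzburg dg algebra of $1\to2$.
We use the following standard facts \cite{Keller,KY}.
The category $\D$ is $N$-Calabi--Yau.
Its canonical bounded t-structure has a finite length heart $\cA_0$ with two simple objects $S_1,S_2$.
These are spherical, and $\Hom^\bullet(S_1,S_2)=\C[-1]$.

Write $T_i=T_{S_i}$.
The lattice is $K_0(\D)=\Z^2$, with basis $[S_1],[S_2]$, and $\Stab^\dagger(\D)$ is the component containing the stability conditions with heart $\cA_0$.
Given a word $\Phi$ in $T_1$ and $T_2^{-1}$, let $M$ be the matrix obtained by substituting
\[
T_1\mapsto U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
T_2^{-1}\mapsto L=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
and let $\lambda$ be its larger eigenvalue.

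\begin{Thm} \label{Thm:quiver}
If $N\geq3$ is odd and $\Phi$ contains both letters, then $\Phi$ is weak pseudo-Anosov with stretch factor $\lambda$.
\end{Thm}

\begin{proof}
Let $\bd(E)\in\Z_{\geq0}^2$ count the composition factors $S_1,S_2$ of $\bigoplus_kH^k(E)$.
By the long exact sequence, $\bd$ is subadditive on exact triangles, entry by entry.
The object $E$ is an iterated extension of $\bd_1(E)$ shifts of $S_1$ and $\bd_2(E)$ shifts of $S_2$.
Moreover $T_i^{\pm1}S_i$ is a shift of $S_i$, and for $j\neq i$ the object $T_i^{\pm1}S_j$ is built from $S_j$ and one shift of $S_i$.
Therefore
\begin{equation} \label{eq:UL}
\bd(T_1^{\pm1}E)\leq U\bd(E),\qquad \bd(T_2^{\pm1}E)\leq L\bd(E).
\end{equation}
Since $N-1$ is even and $[T_1S_2]=[T_2^{-1}S_1]=[S_1]+[S_2]$, the functors $T_1$ and $T_2^{-1}$ act on $K_0(\D)$ by $U$ and $L$.
Thus
\[
\bd(\Phi E)\leq M\bd(E),\qquad [\Phi E]=M[E].
\]

The matrix $M$ has positive integer entries and determinant $1$.
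So its trace is at least $3$, and $\lambda>1$ is irrational.
The row vector $v=(M_{21},\,\lambda-M_{11})$ satisfies $vM=\lambda v$.
Its entries are positive and linearly independent over $\Q$.

Let $\sigma\in\Stab^\dagger(\D)$ have heart $\cA_0$ and central charge $Z(E)=\sqrt{-1}\,v\cdot[E]$.
Every nonzero object of $\cA_0$ is semistable of phase $1/2$, so $m_\sigma(E)=v\cdot\bd(E)$.
Hence
\begin{equation} \label{eq:sandwich}
\lambda^n\,|v\cdot[E]|=|Z(\Phi^nE)|\leq m_\sigma(\Phi^nE)\leq vM^n\bd(E)=\lambda^n\,m_\sigma(E).
\end{equation}
If $[E]\neq0$ then $v\cdot[E]\neq0$, and so $h_\Phi(E)=\log\lambda$.
\end{proof}

We turn to the second half of Theorem \ref{Thm:introA}.

\begin{Prop} \label{Prop:noDHKK}
For $N\geq3$, the category $\D$ has no DHKK pseudo-Anosov autoequivalence.
\end{Prop}

As in \cite{FFHKL}, the reason is that there are finitely many stable objects up to shift.
That paper does not prove this finiteness, which is known from the description of the whole component \cite{Qiu,BQS}.
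Here is a direct argument.

\begin{Lem} \label{Lem:three}
Every $\tau\in\Stab^\dagger(\D)$ has at most three stable objects up to shift.
\end{Lem}

\begin{proof}
Call $\tau$ \emph{small} if its stable objects belong, up to shift, to a set of at most three spherical objects with one-dimensional $\Hom^\bullet$ between any two distinct members.
The stability condition $\sigma$ above is small.
We show that if $\tau$ is small and $d(\tau,\tau')<1/6$, then $\tau'$ is small.
The small locus is then open and closed, and the lemma follows.

The phases of $\tau$ form at most three points of $\R/\Z$.
Choose $\phi$ at distance at least $1/6$ from all of them.
The heart $\cA=P_\tau((\phi,\phi+1])$ is contained in the heart $P_{\tau'}((\phi,\phi+1])$, so the two are equal.
The additive function $\operatorname{Im}(e^{-i\pi\phi}Z_\tau)$ has a positive lower bound on the nonzero objects of $\cA$, so $\cA$ has finite length.
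Its simple objects are $\tau$-stable and form a basis of $K_0(\D)$.
So there are two of them, $A$ and $B$; they are spherical, and $\Hom^\bullet(A,B)=\C[-k]$ for some $k$.

By duality $\Hom^\bullet(B,A)=\C[k-N]$.
As $N\geq3$, we may assume $\Ext^1(B,A)=0$ after exchanging $A$ and $B$.
Also $\Ext^1(A,A)=\Ext^1(B,B)=0$.
Thus every object of $\cA$ is an extension of some $A^{\oplus p}$ by some $B^{\oplus q}$.
It splits if $k\neq1$, and it is given by a $q\times p$ matrix if $k=1$.
By row and column reduction, the only indecomposables of $\cA$ are $A$, $B$, and, if $k=1$, the object $F=T_AB=T_B^{-1}A$.
This object is spherical, and the spaces
\[
\Hom^\bullet(A,F)=\Hom^\bullet(T_A^{-1}A,B),\qquad \Hom^\bullet(F,B)=\Hom^\bullet(A,T_BB)
\]
are one-dimensional.
Every $\tau'$-stable object is a shift of an indecomposable of $\cA$, so $\tau'$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:noDHKK}]
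Suppose $\Psi\cdot\tau=\tau\cdot g$ as in Definition \ref{Def:pA}, and let $A$ be $\tau$-stable.
All the objects $\Psi^nA$, $n\in\Z$, are stable.
By Lemma \ref{Lem:three}, $\bar g^nZ_\tau(A)=Z_\tau(\Psi^nA)$ takes finitely many values.
But every nonzero orbit of $\bar g$ is unbounded.
\end{proof}

The distance by which $\Phi$ moves a mass $m_\tau$, taken up to scale, is
\[
\delta(\tau)\coloneqq\inf_{c>0}\ \sup_{E\neq0}\Big|\log\frac{m_\tau(\Phi E)}{c\,m_\tau(E)}\Big|.
\]
The action is \emph{hyperbolic} if $\delta$ attains a positive minimum on $\Stab^\dagger(\D)$, and this minimum is the \emph{translation length}.

\begin{Thm} \label{Thm:hyp}
If the word in Theorem \ref{Thm:quiver} is a palindrome, then it acts hyperbolically on masses up to scale, with translation length $\log\lambda$.
\end{Thm}

\begin{proof}
For a palindrome, \eqref{eq:UL} gives $\bd(\Phi^{\pm1}E)\leq M\bd(E)$.
So $m_\sigma(\Phi^{\pm1}E)\leq\lambda m_\sigma(E)$, and $\delta(\sigma)\leq\log\lambda$.
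Now take any $\tau$ and any $D>\delta(\tau)$.
Then
\[
m_\tau(\Phi^nS_1)\,m_\tau(\Phi^{-n}S_1)\leq e^{2nD}m_\tau(S_1)^2,
\]
because the powers of $c$ cancel.
Since $[S_1]$ is not an eigenvector of $M$, \eqref{eq:support} bounds the left side below by a positive multiple of $\lambda^{2n}$.
Hence $D\geq\log\lambda$.
\end{proof}

\begin{Rmk}
The second assertion of \cite[Theorem 3.8]{FFHKL} concerns $\Stab^\dagger(\D)/\C$.
It assumes $\log\lambda\geq\frac{N-1}{2}s$, where $s$ is the length of the word.
No word satisfies this: the column sums of $U$ and $L$ are at most $2$, so $\log\lambda\leq s\log2<s$.
\end{Rmk}

\subsection{The quintic threefold} \label{sec:quintic}

Let $X\subset\C\P^4$ be a smooth quintic, and let $\Phi=T_\O\circ(-\otimes\O(-1))$.
The class of an object of $\D^b(X)$ is its Chern character in $H^{\mathrm{ev}}(X;\Q)=\Q[H]/(H^4)$.
We use two general facts.
\begin{enumerate}[label=(\alph*)]
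\item For every stability condition $\sigma$ and exact triangle $A\to B\to C$, one has $m_\sigma(B)\leq m_\sigma(A)+m_\sigma(C)$ \cite[Proposition 3.3]{Ikeda}.
\item On a smooth projective variety $Y$, any $\dim Y+1$ consecutive powers of a very ample line bundle generate $\D^b(Y)$ as a thick subcategory \cite[Theorem 4]{Orlov}.
\end{enumerate}

\begin{Thm} \label{Thm:quintic}
For every connected component of $\Stab(\D^b(X))$, the autoequivalence $\Phi$ is weak pseudo-Anosov.
\end{Thm}

Write $h(E)=\sum_i\dim H^i(X,E)$.
For $k\geq1$, the cohomology of $\O(-k)$ lies in degree $3$ and has dimension $a_k\coloneqq h^0(\O(k))$.
Let $t\in(0,1)$ be the solution of $\sum_{k\geq1}a_kt^k=1$, and put $\lambda=1/t$.
Define
\[
\mu(E)\coloneqq\sum_{k\geq1}h(E(-k))\,t^k,\qquad \ell(E)\coloneqq\sum_{k\geq1}\chi(E(-k))\,t^k.
\]
These series converge, since $h(E(-k))=h(E^\vee(k))=O(k^3)$ by Serre duality and Serre vanishing.
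On exact triangles $\mu$ is subadditive and $\ell$ is additive.
Our choice of $t$ says that $\mu(\O)=1$ and $\ell(\O)=-1$.

\begin{Lem} \label{Lem:compare}
For each stability condition $\sigma$ there is $C>0$ such that $C^{-1}|\ell(E)|\leq m_\sigma(E)\leq C\mu(E)$ for all $E$.
\end{Lem}

\begin{proof}
The first inequality follows from \eqref{eq:support}, since $\ell$ is linear in the class.
For the second we argue as in \cite[Section 2.3]{DHKK}.
Consider the kernels $K\in\D^b(X\times X)$ whose Fourier--Mukai functor $\Psi_K$ satisfies $m_\sigma\circ\Psi_K\leq C_K\,\mu$ for some constant $C_K$.
By (a), they form a thick subcategory.
It contains $\O(-k)\boxtimes\O(-k)$ for all $k\geq1$, since the functor with this kernel is $E\mapsto H^\bullet(E(-k))\otimes\O(-k)$.
By (b), it contains the structure sheaf of the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:quintic}]
Apply $\mu$ and $\ell$ to the exact triangle
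\begin{equation} \label{eq:triangle}
H^\bullet(E(-1))\otimes\O\xrightarrow{\ \mathrm{ev}\ }E(-1)\longrightarrow\Phi E.
\end{equation}
After shifting the index of summation, this gives
\begin{align*}
\mu(\Phi E)&\leq\mu(E(-1))+h(E(-1))=\lambda\,\mu(E),\\
\ell(\Phi E)&=\ell(E(-1))+\chi(E(-1))=\lambda\,\ell(E).
\end{align*}
By Lemma \ref{Lem:compare},
\begin{equation} \label{eq:sandwich2}
C^{-1}\lambda^n|\ell(E)|\leq m_\sigma(\Phi^nE)\leq C\lambda^n\mu(E).
\end{equation}

It remains to see that $\ell(E)\neq0$ when $\cl(E)\neq0$.
By Riemann--Roch, $\chi(E(-k))$ is then a nonzero polynomial in $k$ of degree at most $3$.
So $\ell(E)=t\,q(t)/(1-t)^4$ for a nonzero $q\in\Q[x]$ of degree at most $3$.
The Hilbert series of $X$ is $(1-x^5)/(1-x)^5$, and its value at $t$ is $2$.
Thus $t$ is a root of the monic quartic
\[
2(1-x)^4-(1+x+x^2+x^3+x^4).
\]
Modulo $2$ this is the fifth cyclotomic polynomial, which is irreducible because $2$ has order $4$ modulo $5$.
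Hence $t$ has degree $4$ over $\Q$, and $q(t)\neq0$.
\end{proof}

\section{Objects of class zero} \label{sec:zero}

The lower bounds in \eqref{eq:sandwich} and \eqref{eq:sandwich2} say nothing when $\cl(E)=0$.
To treat such objects, we show in both examples that the loss in the upper bound is controlled by a rank which cannot increase along an orbit.

\subsection{The $A_2$-quiver}

We keep the notation of Section \ref{sec:quiver}.
Neither the construction of $\sigma$ nor the upper bound in \eqref{eq:sandwich} used the parity of $N$.

\begin{Thm}[cf.\ \cite{BL}] \label{Thm:quiverstrong}
For every $N\geq3$, a word $\Phi$ in $T_1$ and $T_2^{-1}$ that contains both letters is pseudo-Anosov with stretch factor $\lambda$.
\end{Thm}

The algebra $\Gamma=\Gamma_NA_2$ is the graded path algebra with arrows $x\colon1\to2$ of degree $0$ and $y\colon2\to1$ of degree $2-N$, and loops $u_1,u_2$ of degree $1-N$.
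We compose paths as functions and use left modules.
Up to the signs of the loops, the differential is $dx=dy=0$, $du_1=yx$, $du_2=xy$.

Put $V_i(E)=H^\bullet(e_iE)=\Hom^\bullet(\Gamma e_i,E)$, a graded vector space of dimension $\bd_i(E)$.
Below, $y$ denotes the induced map $V_2(E)\to V_1(E)$, and $I(E)$ denotes its image.
The next lemma describes the twists as reflection functors, in the spirit of \cite{KY}.

\begin{Lem} \label{Lem:reflect}
There are isomorphisms of graded vector spaces
\begin{align*}
V_1(T_1E)&\cong\ker y\oplus(\coker y)[1-N], & V_2(T_1E)&\cong V_2(E),\\
V_2(T_2^{-1}E)&\cong\coker y\oplus(\ker y)[N-1], & V_1(T_2^{-1}E)&\cong V_1(E).
\end{align*}
Moreover, $I(T_1E)$ is a graded quotient of $I(E)$, and $I(T_2^{-1}E)$ is a graded subspace of $I(E)$.
\end{Lem}

\begin{proof}
The morphism $E\to T_1E$ commutes with $y$ and induces an isomorphism on $V_2$.
So it maps $I(E)$ onto $I(T_1E)$.

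Apply $V_1$ to the triangle defining $T_1E$.
This exhibits $V_1(T_1E)$ as the cone of the map $\Hom^\bullet(S_1,E)\to\Hom^\bullet(\Gamma e_1,E)$ induced by the projection $\Gamma e_1\to S_1$.
Hence $V_1(T_1E)\cong\Hom^\bullet(R,E)$, where $R=\Gamma x\oplus\Gamma u_1$ is the kernel of the projection.
Since $du_1=yx$, the module $R$ is the cone of the map $\Gamma e_1[N-2]\to\Gamma e_2$ given by $y$.
This gives the formula for $V_1(T_1E)$.

Interchanging the vertices identifies $\Gamma$ with $\Gamma^{\mathrm{op}}$.
So linear duality is an anti-autoequivalence of $\D$.
It exchanges $S_1$ with $S_2$ and $T_1$ with $T_2^{-1}$, and it replaces $y$ by its transpose.
The claims for $T_2^{-1}$ follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:quiverstrong}]
By Lemma \ref{Lem:reflect}, the inequalities \eqref{eq:UL} for $T_1$ and $T_2^{-1}$ each lose exactly $2\dim I(E)$ in one entry, and neither functor increases $\dim I$.
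So there is a constant $C>0$, depending only on the word, with $m_\sigma(\Phi E)\geq\lambda m_\sigma(E)-C\dim I(E)$.
Consequently
\[
f(E)\coloneqq m_\sigma(E)-\frac{C}{\lambda-1}\dim I(E)\qquad\text{satisfies}\qquad f(\Phi E)\geq\lambda f(E).
\]
Masses are additive on direct sums.
So it suffices to find, for each indecomposable $E$, one $n\geq0$ with $f(\Phi^nE)>0$.

Suppose there is none.
Let $E=E_0,E_1,E_2,\ldots$ be obtained by applying the letters of $\Phi$ one at a time, periodically.
Then the vectors $\bd(E_j)$ are bounded, and each $I(E_j)$ is a nonzero graded subquotient of $I(E)$.

If $H^k(E_j)=0$ for $q<k<q+N$, then
\[
\Hom(\tau_{>q}E_j,\,\tau_{\leq q}E_j[1])\cong\Hom(\tau_{\leq q}E_j,\,\tau_{>q}E_j[N-1])^*=0.
\]
Since $E_j$ is indecomposable, one of these two truncations vanishes.
Thus successive degrees in which $E_j$ has cohomology differ by less than $N$.
There are boundedly many such degrees, and one of them is a degree of $I(E)$.
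So the cohomology of all the $E_j$ lies in one finite range of degrees.

Let $p$ be the largest degree in which infinitely many $E_j$ have cohomology.
After discarding finitely many terms, no $E_j$ has cohomology above degree $p$.
Suppose that some $V_1(E_j)$ is nonzero in degree $p$.
This remains true until the next application of $T_1$.
At that moment $\coker y$ is nonzero in degree $p$, because $y$ has negative degree.
So $T_1$ creates cohomology in degree $p+N-1$, which is impossible.

Hence every $V_1(E_j)$ vanishes in degree $p$.
By Lemma \ref{Lem:reflect}, $V_2$ then vanishes in degree $p$ after each application of $T_2^{-1}$, and $T_1$ does not change $V_2$.
This contradicts the choice of $p$.
\end{proof}

\subsection{The quintic threefold}

We keep the notation of Section \ref{sec:quintic}.
Let $\Stab^\dagger(\D^b(X))$ be the component containing the geometric stability conditions $\sigma^{a,b}_{\alpha,\beta,H}$ of Li \cite[Theorem 1.3]{Li}.
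His family contains the continuous path $\sigma_\beta\coloneqq\sigma^{1,0}_{1,\beta,H}$, $\beta\in\R$.
It depends on $\beta$ through $e^{-\beta H}\mathrm{ch}$, so tensoring with $\O(1)$ takes $\sigma_0$ to $\sigma_1$.
Since these lie in one component, $\sigma\coloneqq\sigma_0$ satisfies
\begin{equation} \label{eq:tensor}
m_\sigma(F(-1))\leq C\,m_\sigma(F)\quad\text{for all }F.
\end{equation}

\begin{Thm} \label{Thm:quinticstrong}
The autoequivalence $\Phi=T_\O\circ(-\otimes\O(-1))$ is pseudo-Anosov with stretch factor $\lambda$.
\end{Thm}

Let $\cH(E)$ be the direct sum of the cohomology sheaves of $E$.
Let $J(E)\subset\cH(E)(-1)$ be the image of $\cH(\mathrm{ev})$, where $\mathrm{ev}$ is the map in \eqref{eq:triangle}.

\begin{Lem} \label{Lem:torsion}
For every $E$, the sheaf $J(\Phi^nE)$ is torsion for all large $n$.
\end{Lem}

\begin{proof}
Let $r(E)$ be the least rank of a coherent subsheaf $W\subset\cH(E)$ whose quotient $Q$ has $H^0(Q(-k))=0$ for all $k\geq1$.
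Such subsheaves exist, for instance $\cH(E)$ itself.
Choose one of least rank.

As $J(E)$ is globally generated, it lies in $W(-1)$.
By \eqref{eq:triangle}, $W(-1)/J(E)$ is a subsheaf of $\cH(\Phi E)$, and its quotient $Q'$ fits into an exact sequence $0\to Q(-1)\to Q'\to\O^{\oplus h(E(-1))}$.
So $H^0(Q'(-k))=0$ for all $k\geq1$, and $r(\Phi E)\leq r(E)-\rk J(E)$.
Hence $\sum_{n\geq0}\rk J(\Phi^nE)\leq r(E)$.
\end{proof}

\begin{Lem} \label{Lem:split}
If $J(E)$ is torsion, then for all $k\geq1$,
\[
h((\Phi E)(-k))=h(E(-k-1))+a_k\,h(E(-1)).
\]
\end{Lem}

\begin{proof}
Let $s\colon\O\to E(-1)[i]$ be a component of $\mathrm{ev}$.
For any $g\colon E(-1)[i]\to\O(k)$, the composite $gs\colon\O\to\O(k)$ is the map of sheaves $\cH^0(g)\cH^0(s)$.
It factors through a subsheaf of $J(E)$, so it vanishes.
By Serre duality, $s(-k)$ induces zero on $H^3(\O(-k))$, which is all the cohomology of $\O(-k)$.
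Thus the long exact sequence of \eqref{eq:triangle} tensored with $\O(-k)$ breaks into short exact sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:quinticstrong}]
Let $E\neq0$. By \eqref{eq:sandwich2}, $h_\Phi(E)\leq\log\lambda$.
By Lemma \ref{Lem:torsion}, we may replace $E$ by an iterate so that $J(\Phi^nE)$ is torsion for all $n\geq0$.
Put $b_n=h((\Phi^nE)(-1))$.
Applying Lemma \ref{Lem:split} $n$ times gives
\begin{equation} \label{eq:renewal}
b_n=h(E(-n-1))+\sum_{k=1}^na_k\,b_{n-k}.
\end{equation}
Since $\sum_ka_kt^k=1$, the sum $B=\sum_{n\geq0}b_nt^n\in[0,\infty]$ satisfies $B=\lambda\mu(E)+B$.
By Lemma \ref{Lem:compare} we have $\mu(E)>0$, so $B=\infty$.

Finally, fact (a), the triangle \eqref{eq:triangle}, and \eqref{eq:tensor} give
\[
b_n\,m_\sigma(\O)\leq C\,m_\sigma(\Phi^nE)+m_\sigma(\Phi^{n+1}E).
\]
So $\sum_nm_\sigma(\Phi^nE)\,t^n$ diverges, and $h_\Phi(E)\geq\log\lambda$ by the root test.
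\end{proof}

\section{An open question}

Theorem \ref{Thm:quintic} holds on every component of the stability manifold.
The proof of Theorem \ref{Thm:quinticstrong} needs \eqref{eq:tensor}, which holds on any component preserved by $-\otimes\O(1)$.

\begin{Ques}
Is $T_\O\circ(-\otimes\O(-1))$ pseudo-Anosov with respect to every component of $\Stab(\D^b(X))$?
\end{Ques}

\begin{thebibliography}{99}

\bibitem{BL} H.~Bae and S.~Lee,
\emph{Pseudo-Anosov autoequivalences arising from symplectic topology and their hyperbolic actions on stability conditions},
arXiv:2311.07339.

\bibitem{Bri} T.~Bridgeland,
\emph{Stability conditions on triangulated categories},
Ann. of Math. (2) 166 (2007), 317--345.

\bibitem{BQS} T.~Bridgeland, Y.~Qiu, and T.~Sutherland,
\emph{Stability conditions and the $A_2$ quiver},
Adv. Math. 365 (2020), 107049.

\bibitem{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov, and M.~Kontsevich,
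\emph{Dynamical systems and categories},
Contemp. Math. 621 (2014), 133--170.

\bibitem{Fan} Y.-W.~Fan,
\emph{Entropy of an autoequivalence on Calabi--Yau manifolds},
Math. Res. Lett. 25 (2018), 509--519.

\bibitem{FFHKL} Y.-W.~Fan, S.~Filip, F.~Haiden, L.~Katzarkov, and Y.~Liu,
\emph{On pseudo-Anosov autoequivalences},
Adv. Math. 384 (2021), 107732.
Statements and numbering follow the corrected version, arXiv:1910.12350.

\bibitem{Heng} E.~Heng,
\emph{Categorification and dynamics in generalised braid groups},
arXiv:2307.13379.

\bibitem{Ikeda} A.~Ikeda,
\emph{Mass growth of objects and categorical entropy},
Nagoya Math. J. 244 (2021), 136--157.

\bibitem{Kano} S.~Kano,
\emph{Categorical dynamical systems arising from sign-stable mutation loops},
arXiv:2105.08332.

\bibitem{Keller} B.~Keller,
\emph{Deformed Calabi--Yau completions}, with an appendix by M.~Van den Bergh,
J. Reine Angew. Math. 654 (2011), 125--180.

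\bibitem{KY} B.~Keller and D.~Yang,
\emph{Derived equivalences from mutations of quivers with potential},
Adv. Math. 226 (2011), 2118--2168.

\bibitem{Li} C.~Li,
\emph{On stability conditions for the quintic threefold},
Invent. Math. 218 (2019), 301--340.

\bibitem{Orlov} D.~Orlov,
\emph{Remarks on generators and dimensions of triangulated categories},
Mosc. Math. J. 9 (2009), no.~1; arXiv:0804.1163.

\bibitem{Penner} R.~C.~Penner,
\emph{A construction of pseudo-Anosov homeomorphisms},
Trans. Amer. Math. Soc. 310 (1988), 179--197.

\bibitem{Qiu} Y.~Qiu,
\emph{Stability conditions and quantum dilogarithm identities for Dynkin quivers},
Adv. Math. 269 (2015), 220--264.

\bibitem{ST} P.~Seidel and R.~Thomas,
\emph{Braid group actions on derived categories of coherent sheaves},
Duke Math. J. 108 (2001), 37--108.

\bibitem{Th} W.~P.~Thurston,
\emph{On the geometry and dynamics of diffeomorphisms of surfaces},
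Bull. Amer. Math. Soc. (N.S.) 19 (1988), 417--431.

\end{thebibliography}
\end{document}
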